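\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{P}}
\newcommand{\RQ}{\mathbb{Q}}
\newcommand{\RD}{\mathbb{D}}
\newcommand{\PM}{\mathcal{P}(M)}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Diff}{\operatorname{Diff}_0(M)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\conj}{\mathfrak{c}}

\title[Lower Ricci bounds on Wasserstein spaces]{Lower Ricci bounds on Wasserstein spaces: quasi-invariant and entropic reference measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

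\begin{document}

\begin{abstract}
We ask whether the Wasserstein space $\mathcal{P}(M)$ over a closed Riemannian manifold, equipped with a reference measure $\mathbb{P}$, can have Ricci curvature bounded below in the sense of Lott, Sturm and Villani. If $\mathbb{P}$ is quasi-invariant under the flows of smooth vector fields, we prove that this happens only when $\mathbb{P}$ is concentrated on the empirical measures of a fixed finite number of points. More generally, a measure with a lower Ricci bound is either concentrated on measures with a fixed finite number of atoms, or is singular to every quasi-invariant measure. We also show that the entropic measure has no lower Ricci bound over any closed manifold, a fact proved for the interval by Chodosh. The main tool is a Jacobian formula for optimal maps on $\mathcal{P}(M)$ of the form found by Emami and Pass.
\end{abstract}

\maketitle

\section{Introduction}
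The subject of this paper is the Ricci curvature of the space of probability measures on a Riemannian manifold.

Let $X$ be a compact geodesic space and $\mathcal P(X)$ the set of Borel probability measures on $X$, with the quadratic Wasserstein distance $W_2$. For $m\in\mathcal P(X)$, put $\Ent(\mu|m)=\int\rho\log\rho\,dm$ if $\mu=\rho m$, and $\Ent(\mu|m)=\infty$ if $\mu$ has no density. Following Lott and Villani \cite{LV} and Sturm \cite{Sturm06}, we say that $m$ satisfies $\CD(K,\infty)$ if any two measures $\mu_0,\mu_1$ of finite entropy are joined by a geodesic $(\mu_t)$ of $\mathcal P(X)$ along which
\begin{equation}\label{eq:CD}
\Ent(\mu_t|m)\le(1-t)\Ent(\mu_0|m)+t\Ent(\mu_1|m)-\frac K2t(1-t)W_2^2(\mu_0,\mu_1).
\end{equation}
We do not require $m$ to have full support. If this condition holds for some $K\in\R$, we say that $m$ has a \emph{lower Ricci bound}. For $m=e^{-V}\vol$ on a smooth manifold, it means that $\mathrm{Ric}+\Hess V\ge K$.

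Now let $X$ itself be the Wasserstein space $\PM$ of a closed connected Riemannian manifold $M$. There is good reason to hope for a lower Ricci bound. If $M$ has nonnegative sectional curvature, then $\PM$ has nonnegative Alexandrov curvature, and $\Ent(\cdot|\vol)$ is convex on it \cite{LV,Sturm06}. A measure of the form
\begin{equation}\label{eq:formal}
e^{-\beta\Ent(\mu|\vol)}\times(\text{a volume measure on }\PM)
\end{equation}
should therefore satisfy $\CD(0,\infty)$. A rigorous version of \eqref{eq:formal}, the \emph{entropic measure}, was constructed by von Renesse and Sturm \cite{vRS} over the interval and the circle, and by Sturm \cite{Sturm11} in every dimension. Chodosh \cite{Chodosh} proved that, contrary to this heuristic, the entropic measure over the interval has no lower Ricci bound. His proof uses explicit marginals of the measure and the linear structure of $\mathcal P([0,1])$.

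This leaves two questions which, to our knowledge, have remained open. The first is whether the failure can be repaired, by changing the density or by choosing another volume measure. As $\PM$ has no canonical volume, one must say what is asked of such a measure. The usual requirement is \emph{quasi-invariance}: its null sets should be preserved by the flows of smooth vector fields on $M$. This is the central property of the measure in \cite{vRS}, and it is among the hypotheses of Dello Schiavo's Rademacher theorem on $\PM$ \cite{DS}, where further examples are given. The second question is whether the entropic measure behaves better in higher dimensions, where $\PM$ is no longer flat.

We answer both. Theorem \ref{thm:main} says that a quasi-invariant measure with a lower Ricci bound is concentrated on the empirical measures $\frac1N\sum_{i=1}^N\delta_{x_i}$, for a single $N$. Such measures do exist for each $N$. The theorem also shows that no change of density can produce a lower Ricci bound on the set of measures with infinite support. No integration by parts formula is assumed, nor any regularity or integrability of the Radon--Nikodym derivatives. Theorem \ref{thm:entropic} says that the entropic measure has no lower Ricci bound, for any closed $M$ and any $\beta>0$. We do not decide whether, for $\dim M\ge2$, some fully supported measure outside these classes has a lower Ricci bound; on the circle one does (Remark \ref{rem:circle}).

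The proof of the main theorem uses maps like those in the work of Emami and Pass \cite{EP} on the Monge problem in $\PM$; see \cite{BPS,Pinzi,PS} for later developments. By differentiating a Kantorovich potential $U$ along countably many flows, they show that optimal maps on $\PM$ take the form
\begin{equation}\label{eq:EP}
\mu\longmapsto\exp\bigl(-\nabla U(\mu)\bigr)_\#\mu .
\end{equation}
We choose the potential first, and use quasi-invariance to compute the Jacobian of \eqref{eq:EP}. When $U$ is linear in $\mu$, the map is induced by a single diffeomorphism of $M$, so its Jacobian is finite and positive. Subtracting from $U$ a quadratic function of $k$ linear statistics multiplies the Jacobian by an explicit $k\times k$ determinant. For a good choice of the statistics, the logarithm of this determinant is convex in time by an amount proportional to $k$, whereas \eqref{eq:CD} makes the logarithm of the full Jacobian almost concave. This bounds $k$, and hence the number of points in the support of $\mu$.

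Perturbing by a quadratic function is a Lagrangian counterpart of Bakry's self-improvement of the Bochner inequality \cite{Bakry,Savare}. The determinant is analogous to the one in Ramer's formula on Wiener space \cite{Ramer}. The conclusion resembles the theorem of Konarovskyi, Lehmann and von Renesse \cite{KLR} that the Dean--Kawasaki equation is solved only by empirical measures. None of these results is used below.

Section 2 collects facts about geodesics and about $M$. In Section 3 we construct the optimal maps and compute their Jacobians. Section 4 contains the main theorem. The entropic measure is treated in Section 5, by a separate volume argument.

\section{Preliminaries}
\subsection{Geodesics and the curvature condition}
Geodesics are minimizing, have constant speed and are parametrized by $[0,1]$. If $X$ is a compact geodesic space, so is $\mathcal P(X)$. Its geodesics are exactly the curves $t\mapsto\operatorname{law}(\gamma_t)$, where $\gamma$ is a random geodesic of $X$ whose endpoints are optimally coupled \cite[Chapter 7]{Villani}. We use this both for $X=M$ and for $X=\PM$.

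Greek letters denote elements of $\PM$, and blackboard letters denote probability measures on $\PM$. Let $R$ be the diameter of $M$, which is also that of $\PM$. If $\RP$ satisfies $\CD(K,\infty)$, the last term in \eqref{eq:CD} is at most
\[
\kappa:=|K|R^2/8 .
\]
For compact $A,B\subseteq\PM$, let $Z_t(A,B)$ be the compact set of points $\mu_t$ on geodesics with $\mu_0\in A$ and $\mu_1\in B$. The next lemma is standard.

\begin{lemma}\label{lem:BM}
Let $\RP$ satisfy $\CD(K,\infty)$, and let $A,B$ be compact sets of positive measure. Then
\begin{equation}\label{eq:BM}
\RP(Z_t(A,B))\ge e^{-\kappa}\,\RP(A)^{1-t}\,\RP(B)^t .
\end{equation}
Moreover, $Z_t(A,B)$ meets $A$ for all small $t>0$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:CD} to the normalized restrictions of $\RP$ to $A$ and $B$. The measure at time $t$ is concentrated on $Z_t(A,B)$, so by Jensen's inequality its entropy is at least $-\log\RP(Z_t(A,B))$. This gives \eqref{eq:BM}. The set $Z_t(A,B)\setminus A$ lies in $\{\mu:0<W_2(\mu,A)\le tR\}$, whose measure tends to $0$ with $t$. The right side of \eqref{eq:BM} does not, and the second claim follows.
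\end{proof}

\subsection{Riemannian manifolds}
Throughout, $M$ is smooth, compact, connected and without boundary, of dimension $n\ge1$. Its distance is $d$ and its normalized volume is $\vol$. We write $\Diff$ for the group of smooth diffeomorphisms isotopic to the identity, with the $C^\infty$ topology. For a function $\phi$ on $M$, set
\[
e_\phi(x):=\exp_x(-\nabla\phi(x)),\qquad \phi^c(y):=\min_{x\in M}\ \tfrac12d^2(x,y)-\phi(x).
\]
We need two familiar facts; compare \cite[Theorem 13.5 and Chapter 8]{Villani}.

\begin{lemma}\label{lem:small}
There is $\varepsilon_0>0$ such that the following holds for each smooth $\phi$ with $\|\phi\|_{C^2}<\varepsilon_0$. The map $e_\phi$ belongs to $\Diff$, each $x$ is joined to $e_\phi(x)$ by a unique geodesic, and
\[
\phi(x)+\phi^c(y)=\tfrac12d^2(x,y)\quad\Longleftrightarrow\quad y=e_\phi(x).
\]
Furthermore, the Hessian $H_\phi(x)$ at $x$ of the function $\frac12d^2(\cdot,y)-\phi$, where $y=e_\phi(x)$, is positive definite, and
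\begin{equation}\label{eq:H}
H_\phi=I-\Hess\phi+O(|\nabla\phi|^2).
\end{equation}
\end{lemma}
\begin{proof}
Choose $r$ below the injectivity and convexity radii, such that $\Hess\frac12d^2(\cdot,y)\ge\frac12I$ on $B(y,r)$ for all $y$. If $\varepsilon_0$ is small, every minimizer of $\frac12d^2(\cdot,y)-\phi$ lies in $B(y,r)$, and the function is strongly convex there. So it has a unique minimizer, which is its only critical point in the ball and depends smoothly on $y$. The critical points in the ball are the solutions of $e_\phi(x)=y$, and all such solutions lie in the ball. Hence $e_\phi$ is a diffeomorphism, and $(e_{t\phi})_{t\in[0,1]}$ is an isotopy. Finally, \eqref{eq:H} holds because $\Hess\frac12d^2(\cdot,y)=I+O(d^2(\cdot,y))$.
\end{proof}

\begin{lemma}\label{lem:short}
For each $t\in(0,1)$ there is $c_t>0$ such that, for $z\in M$ and $v,v'\in T_zM$ of length at most $R$,
\[
d^2\bigl(\exp_z(-tv),\exp_z((1-t)v')\bigr)\le t|v|^2+(1-t)|v'|^2-c_t|v-v'|^2 .
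\]
\end{lemma}
\begin{proof}
Let $\sigma_s=\exp_z((s-t)v)$ for $s\in[0,t]$ and $\sigma_s=\exp_z((s-t)v')$ for $s\in[t,1]$. The energy $\int_0^1|\dot\sigma|^2$ equals $t|v|^2+(1-t)|v'|^2$. Let $V$ be the parallel transport of $v'-v$ along $\sigma$, multiplied by the piecewise affine function with values $0,1,0$ at $0,t,1$. The energy of $\exp_\sigma(\eta V)$ has derivative $-2|v-v'|^2$ at $\eta=0$. By compactness, its second derivative for $\eta\in[0,1]$ is at most $C_t|v-v'|^2$, with $C_t\ge1$. Take $\eta=1/C_t$.
\end{proof}

Together with cyclical monotonicity, Lemma \ref{lem:short} shows that two distinct geodesics in the support of an optimal random geodesic of $M$ never meet at a time $t\in(0,1)$. We will use the following consequence.

\begin{lemma}\label{lem:atoms}
Let $(\mu_s)$ be a geodesic of $\PM$. If $\mu_t$ is supported on at most $N$ points for some $t\in(0,1)$, then $\mu_0$ and $\mu_1$ have an optimal coupling supported on at most $N$ points.
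\end{lemma}

\section{Jacobians on the space of probability measures}
\subsection{Quasi-invariant measures}
A diffeomorphism $g$ of $M$ acts on $\PM$ by push-forward, and we abbreviate $g_\#\mu$ to $g\mu$.

\begin{assumption}\label{ass:qi}
The measure $\RP_0\in\mathcal P(\PM)$ is \emph{quasi-invariant}: whenever $g$ is the time $t$ map of the flow of a smooth vector field on $M$, the image of $\RP_0$ under $\mu\mapsto g\mu$ has the same null sets as $\RP_0$.
\end{assumption}

These maps generate a nontrivial normal subgroup of $\Diff$, and $\Diff$ is simple by Thurston's theorem \cite[Chapter 2]{Banyaga}. So $\RP_0$ is quasi-invariant under every $g\in\Diff$. Let $J(g,\cdot)$ be the Jacobian of $g$, defined by
\[
\RP_0(gS)=\int_SJ(g,\mu)\,d\RP_0(\mu)\qquad\text{for Borel }S\subseteq\PM .
\]
For each $g$ it is positive and finite almost everywhere. We choose $J$ jointly Borel, by taking the upper limit of the ratios $\RP_0(gS)/\RP_0(S)$ over the cells $S\ni\mu$ of a refining and generating sequence of finite partitions.

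\begin{lemma}\label{lem:cont}
Let $\RP_0$ satisfy Assumption \ref{ass:qi}, let $g_l\to g$ in $\Diff$, and let $u:\PM\to\R$ be Borel. Then $J(g_l,\mu)\to J(g,\mu)$ and $u(g_l\mu)\to u(g\mu)$ in $\RP_0$-measure.
\end{lemma}
\begin{proof}
The operators $(\pi_gu)(\mu)=J(g,\mu)^{1/2}u(g\mu)$ are unitary on the separable space $L^2(\RP_0)$. The map $g\mapsto\pi_g^{-1}$ is a Borel homomorphism from $\Diff$ to the unitary group with its strong topology. A Borel homomorphism between Polish groups is continuous \cite[Theorem 9.10]{Kechris}. Taking $u=1$ gives the first claim. The second follows for bounded $u$, and then in general by considering $\arctan u$.
\end{proof}

\subsection{Optimal maps generated by cylinder functions}\label{sec:maps}
Fix $f\in C^\infty(M)$ and $\alpha>0$ with $\|\alpha f\|_{C^2}<\varepsilon_0$. Given $h_1,\dots,h_k\in C^\infty(M)$, define
\[
G(\mu):=\Bigl(\int_M h_i\,d\mu\Bigr)_{i=1}^k,\qquad
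\phi_\theta:=\alpha f+\sum_{i=1}^k\theta_ih_i,\qquad g_{t,\theta}:=e_{t\phi_\theta}.
\]
Here $t\in[0,1]$, and $\theta$ ranges over an open ball $\Theta\subseteq\R^k$ centered at $0$ on which $\|\phi_\theta\|_{C^2}<\varepsilon_0$. For $b\in\R^k$, consider the potential
\[
U_b(\mu):=\alpha\int_M f\,d\mu+b\cdot G(\mu)-\frac\alpha2|G(\mu)|^2 .
\]
Its Wasserstein gradient at $\mu$ is $\nabla\phi_{\theta_b(\mu)}$, where $\theta_b(\mu):=b-\alpha G(\mu)$. The map \eqref{eq:EP} associated with $tU_b$ is thus
\[
T_t^b(\mu):=g_{t,\theta_b(\mu)}\,\mu,\qquad\mu\in\Omega_b:=\{\mu:\theta_b(\mu)\in\Theta\}.
\]
The set $\Omega_b$ is open, and $T^b_t$ is continuous on it.

\begin{lemma}\label{lem:opt}
Each $T^b_t$ is injective on $\Omega_b$. If $\RQ$ is concentrated on a compact subset of $\Omega_b$, then $t\mapsto(T_t^b)_\#\RQ$ is the only geodesic of $\mathcal P(\PM)$ between its endpoints.
\end{lemma}
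\begin{proof}
Fix $\mu\in\Omega_b$, and put $\phi=t\phi_{\theta_b(\mu)}$ and $\nu=T_t^b(\mu)$. By Lemma \ref{lem:small}, every $\mu'\in\PM$ satisfies
\[
\tfrac12W_2^2(\mu',\nu)\ge\int\phi\,d\mu'+\int\phi^c\,d\nu,
\]
and equality holds for $\mu'=\mu$. In the case of equality, every optimal coupling is concentrated on the graph of the diffeomorphism $e_\phi$, and therefore $\mu'=\mu$. We also have
\[
tU_b(\mu')-tU_b(\mu)=\int\phi\,d(\mu'-\mu)-\frac{t\alpha}2|G(\mu')-G(\mu)|^2 .
\]
Hence $\mu$ is the unique minimizer of $\frac12W_2^2(\cdot,\nu)-tU_b$ on $\PM$. In particular, $\nu$ determines $\mu$.

Now take $t=1$, and for any $\nu\in\PM$ let $V(\nu)$ be the minimum of $\frac12W_2^2(\cdot,\nu)-U_b$. Then $U_b(\mu')+V(\nu)\le\frac12W_2^2(\mu',\nu)$. If $\nu=T^b_1(\mu)$, equality holds precisely when $\mu'=\mu$. By integration, the plan induced by $T_1^b$ is the only optimal plan between $\RQ$ and $(T_1^b)_\#\RQ$. The optimal coupling of $\mu$ and $T^b_1(\mu)$ is unique, and so are the geodesics of $M$ that it uses. Thus $t\mapsto T_t^b(\mu)$ is the only geodesic between these two points, and the claim follows.
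\end{proof}

For $\theta\in\Theta$ and $\mu\in\PM$, define
\begin{equation}\label{eq:D}
D_t(\theta,\mu):=\det\Bigl(\delta_{ij}+\alpha t\int_M\bigl\langle H_{t\phi_\theta}^{-1}\nabla h_i,\nabla h_j\bigr\rangle\,d\mu\Bigr)_{i,j=1}^k\ \ge1 .
\end{equation}
The following change of variables formula is our main tool. Since $J$ is only defined almost everywhere for each fixed diffeomorphism, we prove the formula by averaging over $b$.

\begin{lemma}\label{lem:jac}
Let $\RP_0$ satisfy Assumption \ref{ass:qi}, and fix $t\in[0,1]$. For Lebesgue almost every $b\in\R^k$, every Borel set $S\subseteq\Omega_b$ satisfies
\[
\RP_0\bigl(T_t^b(S)\bigr)=\int_SJ(g_{t,\theta_b(\mu)},\mu)\,D_t(\theta_b(\mu),\mu)\,d\RP_0(\mu).
\]
\end{lemma}
\begin{proof}
We drop the index $t$ from $g$, $D$ and $T$. For $\nu\in\PM$, define a smooth map $B_\nu:\Theta\to\R^k$ by
\[
B_\nu(\theta):=\theta+\alpha G(g_\theta^{-1}\nu).
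\]
The conditions $\theta_b(\mu)=\theta$, $T^b(\mu)=\nu$ are equivalent to $\mu=g_\theta^{-1}\nu$, $b=B_\nu(\theta)$. Therefore $b\in B_\nu(\Theta)$ if and only if $\nu\in T^b(\Omega_b)$. Also, $B_\nu$ is injective, because each $T^b$ is.

For fixed $y$, the point $x=g_\theta^{-1}(y)$ solves $\nabla_x\bigl(\frac12d^2(x,y)-t\phi_\theta(x)\bigr)=0$. Differentiating gives $\partial x/\partial\theta_j=tH_{t\phi_\theta}^{-1}\nabla h_j$. It follows that
\[
\det B_\nu'(\theta)=D(\theta,g_\theta^{-1}\nu).
\]

Let $u\ge0$ be Borel on $\R^k\times\PM$. We change variables three times: from $b$ to $\theta$ with $\mu$ fixed, from $\mu$ to $\nu=g_\theta\mu$ with $\theta$ fixed, and from $\theta$ to $b$ with $\nu$ fixed. This yields
\begin{align*}
\int_{\R^k}\int_{\Omega_b}&u(b,T^b(\mu))\,J(g_{\theta_b(\mu)},\mu)\,D(\theta_b(\mu),\mu)\,d\RP_0(\mu)\,db\\
&=\int_\Theta\int_{\PM}u(\theta+\alpha G(\mu),g_\theta\mu)\,J(g_\theta,\mu)\,D(\theta,\mu)\,d\RP_0(\mu)\,d\theta\\
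&=\int_{\PM}\int_\Theta u(B_\nu(\theta),\nu)\det B_\nu'(\theta)\,d\theta\,d\RP_0(\nu)\\
&=\int_{\R^k}\int_{T^b(\Omega_b)}u(b,\nu)\,d\RP_0(\nu)\,db .
\end{align*}
By uniqueness of disintegration, for almost every $b$ the map $T^b$ pushes the measure $JD\,\RP_0|_{\Omega_b}$ forward to $\RP_0|_{T^b(\Omega_b)}$. Since $T^b$ is injective, this is the claim.
\end{proof}

We next show that $\log D_t$ can be made very convex in $t$.

\begin{lemma}\label{lem:gain}
Suppose that $\Hess f\ge I$ on an open set $O\subseteq M$. There is $\alpha_0>0$, depending only on $M$ and $f$, with the following property. If $0<\alpha<\alpha_0$ and $O\cap\supp\mu$ contains at least $k$ points, then $h_1,\dots,h_k$ can be chosen so that
\[
\tfrac12\log D_1(0,\mu)-\log D_{1/2}(0,\mu)\ge\frac{\alpha^2k}{16}.
\]
\end{lemma}
\begin{proof}
Choose the $h_i$ with disjoint supports in $O$, each having nonzero gradient at some point of $\supp\mu$. After scaling, the $\nabla h_i$ are orthonormal in $L^2(\mu)$. The matrix
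\[
F_{ij}:=\int_M\Hess f(\nabla h_i,\nabla h_j)\,d\mu
\]
then satisfies $I\le F\le CI$. Here and below, constants depend only on $M$ and $f$.

By \eqref{eq:H}, $H_{t\alpha f}^{-1}=I+t\alpha\Hess f+O(\alpha^2)$. So at $\theta=0$ the matrix in \eqref{eq:D} is $I+A$, where
\[
A=\alpha tI+\alpha^2t^2F+O(\alpha^3)
\]
in operator norm. Since $\log\det(I+A)=\tr A-\frac12\tr A^2+O(k\|A\|^3)$, we get
\[
\log D_t(0,\mu)=\alpha tk+\alpha^2t^2\Bigl(\tr F-\frac k2\Bigr)+O(\alpha^3k).
\]
The linear terms cancel in the combination we want, and
\[
\tfrac12\log D_1(0,\mu)-\log D_{1/2}(0,\mu)=\frac{\alpha^2}4\Bigl(\tr F-\frac k2\Bigr)+O(\alpha^3k)\ge\frac{\alpha^2k}8-C\alpha^3k .
\]
This proves the lemma for small $\alpha_0$.
\end{proof}

\section{Lower Ricci bounds on the space \texorpdfstring{$\PM$}{P(M)}}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\RP\in\mathcal P(\PM)$ satisfy $\CD(K,\infty)$ for some $K\in\R$.
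\begin{enumerate}
\item Either $\RP$ is singular to every quasi-invariant measure, or there is an integer $N$ such that the support of $\RP$ almost every $\mu$ has exactly $N$ points.
\item If $\RP$ is itself quasi-invariant, then there is an integer $N$ such that $\RP$ is concentrated on $\bigl\{\frac1N\sum_{i=1}^N\delta_{x_i}:x_i\in M\bigr\}$.
\end{enumerate}
In particular, no quasi-invariant measure with full support in $\PM$ has a lower Ricci bound.
\end{theorem}
\begin{proof}
Suppose that $\RP$ is not singular to some $\RP_0$ satisfying Assumption \ref{ass:qi}. By the Lebesgue decomposition, there is a Borel function $\rho:\PM\to[0,\infty)$ such that $E:=\{\rho>0\}$ satisfies
\[
\RP_0(E)>0,\qquad\RP|_E=\rho\,\RP_0 .
\]

\emph{Step 1: a pointwise inequality.} Fix $f,\alpha,h_1,\dots,h_k$ as in Section \ref{sec:maps}. For $t\in\{0,\frac12,1\}$, put
\[
w_t(\theta,\mu):=\rho(g_{t,\theta}\mu)\,J(g_{t,\theta},\mu)\,D_t(\theta,\mu).
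\]
We claim that
\begin{equation}\label{eq:point}
\log w_{1/2}\ge\tfrac12\log w_0+\tfrac12\log w_1-\kappa
\end{equation}
at $d\theta\otimes\RP_0$ almost every point of $\Theta\times\PM$ where the three numbers $w_t$ are positive.

The shear $(b,\mu)\mapsto(\theta_b(\mu),\mu)$ preserves $db\otimes\RP_0$. So it suffices to fix $b$ for which Lemma \ref{lem:jac} holds at the three times, and to prove the claim at $(\theta_b(\mu),\mu)$ for almost every $\mu\in\Omega_b$. If this were false, there would be a compact $S\subseteq\Omega_b$ with $\RP_0(S)>0$ on which \eqref{eq:point} fails and the three functions $\log w_t(\theta_b(\mu),\mu)$ are bounded. Let
\[
\RQ:=\RP_0|_S/\RP_0(S),\qquad\RQ_t:=(T^b_t)_\#\RQ .
\]
At each of the three times, $\RQ_t$ is concentrated on $E$. By Lemma \ref{lem:jac}, its density with respect to $\RP$ at $T_t^b(\mu)$ is $1/(\RP_0(S)\,w_t(\theta_b(\mu),\mu))$. Hence
\[
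\Ent(\RQ_t|\RP)=-\log\RP_0(S)-\int\log w_t(\theta_b(\mu),\mu)\,d\RQ(\mu).
\]
By Lemma \ref{lem:opt}, $(\RQ_t)$ is the only geodesic between its endpoints, so it satisfies \eqref{eq:CD}. At $t=\frac12$, this gives the integral of \eqref{eq:point} against $\RQ$, contradicting the choice of $S$.

\emph{Step 2: a bound independent of the $h_i$.} Put
\[
j_t(\mu):=\rho(e_{t\alpha f}\mu)\,J(e_{t\alpha f},\mu),\qquad E_{\alpha f}:=\{\mu:0<j_0(\mu),j_{1/2}(\mu),j_1(\mu)<\infty\}.
\]
By Fubini's theorem there are $\theta_l\to0$ such that the claim of Step 1 holds at $(\theta_l,\mu)$ for $\RP_0$ almost every $\mu$. By Lemma \ref{lem:cont}, along a subsequence we have $w_t(\theta_l,\mu)\to j_t(\mu)D_t(0,\mu)$ almost everywhere. Since $D_0=1$, it follows that for almost every $\mu\in E_{\alpha f}$,
\begin{equation}\label{eq:key}
\tfrac12\log D_1(0,\mu)-\log D_{1/2}(0,\mu)\le\kappa+\log\frac{j_{1/2}(\mu)}{\sqrt{j_0(\mu)j_1(\mu)}} .
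\end{equation}
The right side is finite, and depends neither on $k$ nor on the $h_i$.

Apply \eqref{eq:key} to all finite families drawn from a countable, $C^1$-dense subset of $C^\infty(M)$. The left side is continuous in the $h_i$ for the $C^1$ norm. So, outside a single null set, \eqref{eq:key} holds on $E_{\alpha f}$ for every $k$ and all smooth $h_1,\dots,h_k$.

\emph{Step 3: almost every $\mu\in E$ has finite support.} Every $p\in M$ has a neighborhood $O$ on which some $f\in C^\infty(M)$ satisfies $\Hess f\ge I$; one may cut off $d^2(\cdot,p)$. Finitely many of these neighborhoods cover $M$. If the assertion fails, then for one such pair $(O,f)$ the set
\[
E':=\{\mu\in E: O\cap\supp\mu\text{ is infinite}\}
\]
has positive $\RP_0$-measure. This set is Borel, because the cardinality of $O\cap\supp\mu$ is lower semicontinuous in $\mu$.

As $\alpha\to0$, the maps $e_{t\alpha f}$ tend to the identity, and so $j_t\to\rho$ in measure by Lemma \ref{lem:cont}. We may therefore fix a small $\alpha<\alpha_0$ with $\RP_0(E'\cap E_{\alpha f})>0$. Choose $\mu$ in this intersection and outside the null set of Step 2. By Lemma \ref{lem:gain}, the right side of \eqref{eq:key} is at least $\alpha^2k/16$ for every $k$. This is impossible.

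\emph{Step 4: proof of (1).} By Step 3, there is an $N$ for which the measures with exactly $N$ support points have positive $\RP$-measure. Take the least such $N$, and a compact set $A$ of such measures with $\RP(A)>0$. Suppose there were a compact set $B$ with $\RP(B)>0$ consisting of measures with more than $N$ support points. By Lemma \ref{lem:BM}, some geodesic ending in $B$ would lie in $A$ at a time $t\in(0,1)$. This contradicts Lemma \ref{lem:atoms}, and (1) follows.

\emph{Step 5: proof of (2).} Apply (1) with $\RP_0=\RP$. The set $\Sigma:=\supp\RP$ is invariant under $\Diff$, and its elements have at most $N$ support points. By \eqref{eq:BM} for small balls and compactness, any two points of $\Sigma$ have a midpoint in $\Sigma$. So, by Lemma \ref{lem:atoms}, if $\mu,\nu\in\Sigma$ and $\mu$ has exactly $N$ atoms, then some optimal coupling of $\mu$ and $\nu$ is induced by a map.

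Suppose that an element of $\Sigma$ has $N$ atoms, with largest mass $s$ and smallest mass $s'<s$. Fix $p\ne q$ in $M$, put $\ell=d(p,q)$, and let $\varepsilon>0$ be small. Acting by $\Diff$, we obtain $\mu\in\Sigma$ with an atom of mass $s$ at $p$ and all other atoms in $B(q,\varepsilon)$. In the same way we obtain $\nu\in\Sigma$ with an atom of mass $s'$ at $p$ and all other atoms in $B(q,\varepsilon)$. Leaving mass $s'$ at $p$ shows that
\[
W_2^2(\mu,\nu)\le(s-s')(\ell+\varepsilon)^2+4\varepsilon^2 .
\]
A map from $\mu$ to $\nu$ cannot fix $p$, so its cost is at least $s(\ell-\varepsilon)^2$. For small $\varepsilon$ no map is optimal, a contradiction. Thus all the masses equal $1/N$.
\end{proof}

\begin{remark}
Let $\RP_0$ be quasi-invariant and concentrated on measures with infinite support. Examples are the entropic measure over the circle \cite{vRS} and the Malliavin--Shavgulidze image measure in \cite{DS}. By part (1), no probability measure $e^{-V}\RP_0$, with $V:\PM\to(-\infty,\infty]$ Borel, has a lower Ricci bound. In particular, one cannot obtain such a bound by restricting $\RP_0$ to a convex set.
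\end{remark}

\begin{remark}\label{rem:circle}
Both alternatives in part (1) occur. To see this, we use the fact that if \eqref{eq:CD} holds along every geodesic, then $\CD(K,\infty)$ passes to quotients by compact groups of measure preserving isometries \cite{GKMS}.

First, the set in part (2) is isometric to $M^N/S_N$ with a rescaled product metric. The image of $\vol^{\otimes N}$ on it is quasi-invariant and has a lower Ricci bound.

Second, let $M=\R/\mathbb Z$, and let $\mathcal C\subseteq L^2(M)$ be the compact convex set of mean zero functions $\xi$ such that $u\mapsto u+\xi(u)$ is nondecreasing. The space $\PM$ is the quotient of $M\times\mathcal C$ by the circle action $(c,\xi)\mapsto(c+a,\xi(\cdot+a))$; see \cite[Section 2]{vRS}. Take a stationary Gaussian process with smooth paths that is nondegenerate on the mean zero functions, and condition it to lie in $\mathcal C$. Its law is log-concave, so the product of this law with $\vol$ satisfies \eqref{eq:CD} with $K=0$ along every geodesic \cite{AGS,ASZ}. The quotient measure has full support in $\PM$ and satisfies $\CD(0,\infty)$. Hence quasi-invariance cannot be dropped from the last sentence of Theorem \ref{thm:main}.
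\end{remark}

\section{Extension to the entropic measure in every dimension}
We recall the construction in \cite{Sturm11}. By McCann's theorem \cite{McCann}, each $\nu\in\PM$ equals $(e_\phi)_\#\vol$ for a function $\phi=\phi^{cc}$, which is unique up to a constant. The \emph{conjugate} of $\nu$ is
\[
\conj(\nu):=(e_{\phi^c})_\#\vol ,
\]
and Sturm proves that $\conj$ is a continuous involution of $\PM$. For $\beta>0$, the Dirichlet--Ferguson measure $\RD^\beta$ is the law of
\begin{equation}\label{eq:stick}
\sum_{i\ge1}\Bigl(u_i\prod_{j<i}(1-u_j)\Bigr)\delta_{x_i},
\end{equation}
where the $x_i$ have law $\vol$, the $u_i$ have density $\beta(1-u)^{\beta-1}$ on $[0,1]$, and all are independent \cite{Sethuraman}. The entropic measure is $\RP^\beta:=\conj_\#\RD^\beta$.

\begin{theorem}\label{thm:entropic}
For every closed connected Riemannian manifold $M$ of positive dimension and every $\beta>0$, the entropic measure $\RP^\beta$ has no lower Ricci bound.
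\end{theorem}

We make no use of quasi-invariance here. Instead, we show that too many small balls have large measure. The first lemma is a general obstruction.

\begin{lemma}\label{lem:crit}
Let $\RP\in\mathcal P(\PM)$. Suppose that for every $k\ge1$ there are a set $S_k\subseteq\PM$ homeomorphic to $[0,1]^k$ and numbers $a_k,r_k>0$ such that
\[
\RP(\overline B(\mu,r))\ge r^{a_k}\qquad\text{for all }\mu\in S_k\text{ and }0<r<r_k .
\]
Then $\RP$ has no lower Ricci bound.
\end{lemma}
\begin{proof}
We first show that if two geodesics $(\mu_s)$ and $(\mu_s')$ of $\PM$ meet at a time $t\in(0,1)$, then
\begin{equation}\label{eq:nb}
W_2^2(\mu_1,\mu_1')\le C_t\,W_2(\mu_0,\mu_0').
\end{equation}
Let $L,L'\le R$ be their lengths, and let $\eta=W_2(\mu_0,\mu_0')$. The triangle inequality gives $t|L-L'|\le\eta$ and $W_2(\mu_0,\mu_1')\ge L'-\eta$. Represent the two curves by random geodesics of $M$, coupled so that they are at the same point $z$ at time $t$. Let $v,v'\in T_zM$ be their velocities. By Lemma \ref{lem:short},
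\[
L'^2-2R\eta\le W_2^2(\mu_0,\mu_1')\le tL^2+(1-t)L'^2-c_t\,\mathbb E|v-v'|^2 .
\]
Thus $c_t\,\mathbb E|v-v'|^2\le4R\eta$. The exponential map is uniformly Lipschitz on vectors of length at most $R$, so \eqref{eq:nb} follows.

Now suppose that $\RP$ satisfies $\CD(K,\infty)$. Fix $\mu_*\in S_1$, then $k>3a_1+7$, and then $t\in(0,1)$ with $ta_k\le1$. Hausdorff dimension is at least topological dimension \cite[Chapter VII]{HW}, so the lower box dimension of $S_k$ is at least $k$. For small $r$ we can therefore find points $\nu_1,\dots,\nu_m\in S_k$ at mutual distance at least $r^{1/3}$, with
\[
m\ge r^{-(k-1)/3}\ge r^{-a_1-2}.
\]

Consider the sets $Z^i:=Z_t(\overline B(\mu_*,r),\overline B(\nu_i,r))$. If $Z^i$ meets $Z^j$, then $W_2(\nu_i,\nu_j)\le2r+\sqrt{2C_tr}$ by \eqref{eq:nb}. So these sets are disjoint when $r$ is small. By \eqref{eq:BM}, each has measure at least
\[
e^{-\kappa}r^{(1-t)a_1+ta_k}\ge e^{-\kappa}r^{a_1+1}.
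\]
Summing over $i$ gives $1\ge e^{-\kappa}/r$, which is false for small $r$.
\end{proof}

We also need H\"older continuity of $\conj$ at finitely supported measures. Much stronger stability estimates for Kantorovich potentials are known \cite{KLM}, but this case has a short proof.

\begin{lemma}\label{lem:holder}
If $\nu$ is supported on $N$ points and $\nu'\in\PM$, then
\[
W_2^2(\conj(\nu),\conj(\nu'))\le C\,W_2(\nu,\nu')^{1/(n+1)},
\]
where $C$ depends only on $M$ and $N$.
\end{lemma}
\begin{proof}
Let $r=W_2(\nu,\nu')$ and $\supp\nu=\{y_1,\dots,y_N\}$. Let $\phi$ and $\psi$ be the potentials from $\vol$ to $\nu$ and to $\nu'$. The functions $\phi,\psi,\phi^c,\psi^c$ are Lipschitz and semiconcave, with constants depending only on $M$. Put $w=\psi-\phi$ and $\widetilde w=\phi^c-\psi^c$. For almost every $x$,
\[
w(x)-\widetilde w(e_\psi(x))=\tfrac12d^2(x,e_\psi(x))-\phi(x)-\phi^c(e_\psi(x))\ge0 .
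\]
The integral of this function is
\[
\tfrac12W_2^2(\vol,\nu')-\tfrac12W_2^2(\vol,\nu)+\int\phi^c\,d(\nu-\nu')\le Cr .
\]
The mean distance from $e_\psi(x)$ to $\supp\nu$ is at most $r$. Consequently,
\begin{equation}\label{eq:values}
\int_M\min_i|w-\widetilde w(y_i)|\,d\vol\le Cr .
\end{equation}

Since $M$ is connected, $w(M)$ is an interval, say of length $\omega$. Some point of this interval is at distance at least $\omega/(2N)$ from all the numbers $\widetilde w(y_i)$. As $w$ is Lipschitz, the integrand in \eqref{eq:values} is at least $\omega/(4N)$ on a ball of radius $\omega/C$. Hence $\omega^{n+1}\le Cr$.

By the definition of the $c$-transform, the oscillation of $\widetilde w$ is at most $\omega$. The distributional Laplacians of $\phi^c$ and $\psi^c$ are bounded above by $C\,\vol$ and have total mass zero. So $\Delta\widetilde w$ is a measure of total variation at most $C$, and
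\[
W_2^2(\conj(\nu),\conj(\nu'))\le C\int_M|\nabla\widetilde w|^2\,d\vol=-C\int_M(\widetilde w-\min\widetilde w)\,d(\Delta\widetilde w)\le C\omega .
\]
Combining the last two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropic}]
Fix $k\ge1$ and distinct points $y_1,\dots,y_{k+1}\in M$. For $s\in[\frac13,\frac23]^k$, put $s_{k+1}=1$ and
\[
\nu_s:=\sum_{i=1}^{k+1}\Bigl(s_i\prod_{j<i}(1-s_j)\Bigr)\delta_{y_i}.
\]
The map $s\mapsto\conj(\nu_s)$ is continuous and injective, so its image $S_k$ is homeomorphic to $[0,1]^k$.

For small $r$, consider the event that $d(x_i,y_i)\le r$ and $|u_i-s_i|\le r^2$ for all $i\le k+1$. Its probability is at least $c\,r^{n(k+1)+2k+2\beta}$. On this event, the measure \eqref{eq:stick} is within $W_2$-distance $Cr$ of $\nu_s$. The constants $c,C>0$ do not depend on $s$ or $r$. Lemma \ref{lem:holder} now gives
\[
\RP^\beta\Bigl(\overline B\bigl(\conj(\nu_s),Cr^{1/(2n+2)}\bigr)\Bigr)\ge c\,r^{n(k+1)+2k+2\beta}.
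\]
Thus $\RP^\beta$ satisfies the hypothesis of Lemma \ref{lem:crit}, and has no lower Ricci bound.
\end{proof}

\begin{remark}
The same proof applies to $\RD^\beta$ itself, and to any probability measure bounded below by a positive multiple of $\RD^\beta$ or of $\RP^\beta$.
\end{remark}

\end{document}
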